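\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\K}{\mathbb K}
\newcommand{\zero}{{\hat 0}}
\newcommand{\one}{{\hat 1}}

\title{Families of Straightening Laws, Polytopes and Integral Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F50; 13P10; 05B35; 52B05; 06C05}

\begin{document}

\begin{abstract}
A finite poset is integral if it carries a homogeneous algebra with straightening laws that is a domain. Hibi proved in 1987 that distributive lattices are integral, and it has been open since then which other lattices are. We solve this problem in rank three and show that it is universal in rank four. In rank three the answer is a combinatorial condition together with the signature of an explicit matrix. In rank four, every system of polynomial equations over $\mathbb Z$ yields a shellable lattice that is integral over an infinite field exactly when the system has a solution in that field. We also solve the problem for Gorenstein$^*$ lattices of all ranks: the integral ones are the face lattices of the polytopes built from points by joins and free sums. Finally, we show that an interval of an integral lattice need not be integral.
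\end{abstract}

\maketitle

\section{Introduction}

Algebras with straightening laws (ASLs), due to De Concini, Eisenbud and Procesi~\cite{DEP,Eis}, axiomatize the standard monomial theory of Grassmannians and determinantal varieties. Let $\K$ be a field and $P$ a finite poset. A homogeneous ASL on $P$ is a graded $\K$-algebra $A$ with a generator $x_s$ of degree one for each $s\in P$. The monomials supported on chains are a basis of $A$, and products of incomparable generators expand in this basis in a prescribed way, see Definition~\ref{def:asl}. The poset is \emph{integral over $\K$} if $A$ can be chosen to be a domain, and \emph{integral} if this is possible over some field. Hibi proved that distributive lattices are integral~\cite{Hibi}. The problem of determining the integral lattices goes back to that paper and is raised again in~\cite{MMT}.

We approach it through two families attached to the atoms of $P$. Each atom $a$ defines a pencil $x_a/x_\zero$ on $\Proj(A)$. It also defines a weight vector $r_a$, the indicator function of $P_{\ge a}$. The standard monomials control the generic member of the pencil as well as the Rees algebra of the weights $r_a$.

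\begin{Theorem}[Theorems~\ref{thm:pencil} and~\ref{thm:cone}]
Let $A$ be a homogeneous ASL domain on a meet-semilattice $P$.
\begin{itemize}
\item[$(i)$] If $P$ is atomistic and $a$ is an atom, then the $x_s$ with $s\ge a$ generate an ASL domain on $P_{\ge a}$ over $\K(x_a/x_\zero)$.
\item[$(ii)$] Suppose that $u\vee a$ covers $u$ whenever $a\not\le u$ is an atom and the join exists. Then straightening increases none of the weights $r_a$.
\end{itemize}
\end{Theorem}

\noindent{\bf The classification problem.}
We first treat lattices of rank three. Given blocks of $m_1,\dots,m_k$ atoms, let $L(\mathbf m;\mathbf c)$ be the lattice with one coatom above each pair of atoms from different blocks, and with $c_i$ further coatoms above the whole $i$-th block, see Definition~\ref{def:Lmc}.

\begin{Theorem}[Theorem~\ref{thm:rank3}]
A lattice of rank three is integral if and only if it is of the form $L(\mathbf m;\mathbf c)$ and the $(k\times k)$-matrix with diagonal entries $c_i/m_i$ and off-diagonal entries $1$ has exactly one positive eigenvalue. In this case it is integral over every infinite field.
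\end{Theorem}

One rank higher, the problem is as hard as solving arbitrary polynomial equations.

\begin{Theorem}[Corollary~\ref{cor:universal}]
For every affine scheme $X$ of finite type over $\mathbb Z$ there is a shellable atomistic lattice of rank four which is integral over an infinite field $\K$ if and only if $X(\K)\ne\emptyset$.
\end{Theorem}

For spheres there is nevertheless a complete answer in all ranks.

\begin{Theorem}[Theorem~\ref{thm:polytopes}]\label{thm:intro polytopes}
A Gorenstein$^*$ lattice is integral if and only if it is the face lattice of a polytope built from points by joins and free sums. In this case it is integral over every field. In particular, there are finitely many integral Gorenstein$^*$ lattices of each rank.
\end{Theorem}

We compare these results with earlier work. Hibi and Watanabe classified the three-dimensional homogeneous Gorenstein ASL domains~\cite{HW}, and Watanabe studied the integral posets that triangulate the $2$-sphere~\cite{Wat}. For lattices, Theorem~\ref{thm:intro polytopes} continues this program to spheres of every dimension. Matsushita, Miyashita and Tani recently proved that an integral semidistributive lattice is distributive~\cite{MMT}. Hibi and Seyed Fakhari disproved Hibi's conjecture that modular lattices are integral~\cite{HSF}. The obstructions in these two papers are the connectedness theorem of Kalkbrener and Sturmfels~\cite{KS} and Stanley's inequalities for $h$-vectors. The counterexamples in~\cite{HSF} have more than sixteen elements. We find that the minimum is seven, and that our seven-element example is an interval in an integral modular lattice (Proposition~\ref{prop:interval}). So integrality cannot be characterized by forbidden intervals.

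Hibi also conjectured that integral lattices are Cohen--Macaulay. This fails for arbitrary posets~\cite{Terai}; see also~\cite{HQ} for non-homogeneous ASLs. We do not decide that conjecture here.

\medskip
\noindent{\bf Structure of the paper.}
Section~\ref{sec:prep} contains the background on posets and straightening laws. The two families are studied in Section~\ref{sec:families}. In Section~\ref{sec:lattices} we apply them to rank three (Section~\ref{sec:rank3}), rank four (Section~\ref{sec:rank4}), polytopes (Section~\ref{sec:polytopes}) and modular lattices (Section~\ref{sec:modular}). Appendix~\ref{sec:data} contains the explicit algebras needed in rank three.

\section{Preliminaries}\label{sec:prep}

Throughout, $\K$ is an arbitrary field. All posets are finite and have a least element $\zero$.

\subsection{Posets}
The \emph{rank} of a poset $P$ is the largest length of a chain. We call $P$ \emph{pure} if all maximal chains have this length. A pure poset is \emph{strongly connected} if any two maximal chains are linked by exchanging one element at a time. \emph{Semilattice} means meet-semilattice.

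For $s\in P$ let $\at(s)$ be the set of atoms $a\le s$. For a set $S$ of atoms put
\[
P_S:=\{s\in P\colon \at(s)\subseteq S\}.
\]
We call $P$ \emph{atomistic} if $\at(s)\subseteq\at(t)$ implies $s\le t$. In this case we identify $s$ with $\at(s)$, and we say that two atoms are \emph{interchangeable} if their transposition preserves the set system $P$.

\subsection{Straightening laws}

\begin{Definition}\label{def:asl}
A \emph{homogeneous ASL} on $P$ is a graded $\K$-algebra $A$ generated by elements $x_s$ of degree one, $s\in P$, such that:
\begin{itemize}
\item[$(i)$] the \emph{standard monomials} $x_{s_1}\cdots x_{s_d}$ with $s_1\le\dots\le s_d$ are a basis of $A$;
\item[$(ii)$] if $s$ and $t$ are incomparable, then $x_sx_t$ is a linear combination of monomials $x_ux_v$ with $u\le v$ and $u\le s,t$.
\end{itemize}
\end{Definition}

Each term $x_ux_v$ in $(ii)$ is smaller than $x_sx_t$ in the reverse lexicographic order given by a linear extension of $P$. Hence repeated use of $(ii)$ expands any monomial in standard monomials. By $(i)$, the element $x_\zero$ is a nonzerodivisor. For $p\in P$ let
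\[
J_p:=\langle x_s\colon s\not\ge p\rangle\subseteq A.
\]
Then $A/J_p$ is a homogeneous ASL on $P_{\ge p}$, see~\cite[Proposition~5.1]{BV}.

\begin{Theorem}[{\cite[Theorem~1]{KS}}, see also~\cite{Var}]\label{thm:KS}
The initial complex of a prime ideal is pure and strongly connected. In particular, so is every integral poset.
\end{Theorem}

It is convenient to describe ASL domains inside a field.

\begin{Definition}\label{def:system}
A \emph{straightening system} on $P$ over $\K$ is a family $(f_s)_{s\in P}$ in an extension field of $\K$, with $\K$-linear span $V$, such that:
\begin{itemize}
\item[(a)] for each $d$ the products $f_{s_1}\cdots f_{s_d}$ with $s_1\le\dots\le s_d$ are linearly independent over $\K$;
\item[(b)] $f_sf_t\in\sum_{u\le s,t}f_uV$ for all incomparable $s,t$.
\end{itemize}
It is \emph{normalized} if $f_\zero=1$. We write $V_S$ for the span of the $f_s$ with $s\in P_S$.
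\end{Definition}

Dividing by $f_\zero$ normalizes any system. For a normalized system, (a) says that the standard monomials of all degrees in the $f_s$ with $s\neq\zero$ are linearly independent. In particular, the $f_s$ along a chain in $P\setminus\{\zero\}$ are algebraically independent.

\begin{Lemma}\label{lem:system}
A poset is integral over $\K$ if and only if it has a straightening system over $\K$.
\end{Lemma}

\begin{proof}
An ASL domain gives the system $f_s=x_s/x_\zero$. Conversely, given a system, put $x_s:=f_sT$ for an indeterminate $T$, and let $A$ be the domain generated by the $x_s$. By (b), an incomparable product $x_sx_t$ is a combination of monomials $x_ux_v$ with $u<s,t$. If $u$ and $v$ are comparable, such a monomial has the form required in Definition~\ref{def:asl}$(ii)$. Otherwise we apply (b) to it again. This process ends, since $u$ strictly decreases. So Definition~\ref{def:asl}$(ii)$ holds, and the standard monomials span $A$. They are independent by (a).
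\end{proof}

\begin{Lemma}\label{lem:top}
Let $p\ne\zero$ be comparable with every element of $P$. If $P\setminus\{p\}$ is integral over $\K$, then so is $P$. If $p$ is the greatest element and $P$ is integral over $\K$, then $P\setminus\{p\}$ is integral over the field of rational functions in one variable over $\K$.
\end{Lemma}

\begin{proof}
For the first claim, let $f_p$ be a new indeterminate. For the second, take a normalized system on $P$. The standard monomials on $P\setminus\{\zero,p\}$ are independent over $\K[f_p]$, hence over $\K(f_p)$. Condition (b) persists, since $f_p$ is now a scalar multiple of $f_\zero$.
\end{proof}

\begin{Lemma}\label{lem:poles}
Let $(f_s)_{s\in P}$ be a family in an extension field of $\K$ with $f_\zero=1$. Suppose that for every atom $a$ there is a discrete valuation $v_a$, trivial on $\K$, with $v_a(f_s)=-1$ for $s\ge a$ and $v_a(f_s)\ge0$ otherwise. Suppose also that the residues of the $f_s/f_a$ with $s\ge a$ satisfy {\rm(a)} on $P_{\ge a}$. Then $(f_s)$ satisfies {\rm(a)}.
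\end{Lemma}

\begin{proof}
Consider a nontrivial relation among standard monomials on $P\setminus\{\zero\}$. Choose a monomial of largest degree $d\geq 1$ in it, and an atom $a$ below its least factor. Divide the relation by $f_a^d$ and take residues. Only the monomials of degree $d$ supported on $P_{\ge a}$ survive, and we obtain a nontrivial relation among their residues.
\end{proof}

If $P_{\ge a}$ has rank one, the hypothesis on residues holds as soon as the residues of the $f_s/f_a$ with $s>a$ are rational functions on $\mathbb P^1$ with one pole each, at distinct points.

\section{Families attached to atoms}\label{sec:families}

In this section $A$ is a homogeneous ASL on $P$. When $A$ is a domain we put $f_s:=x_s/x_\zero$. Both constructions rest on the following observation.

\begin{Lemma}\label{lem:square}
Let $a$ be an atom and $\ell\in A_1$. If $x_\zero\ell\in J_a^2$, then $\ell\in J_a$.
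\end{Lemma}

\begin{proof}
If $s\not\ge a$, then $\zero$ is the only common lower bound of $a$ and $s$. Hence $x_aJ_a\subseteq\langle x_\zero\rangle$, and $x_a^2x_\zero\ell\in\langle x_\zero^2\rangle$. Cancelling $x_\zero$ gives $x_a^2\ell\in\langle x_\zero\rangle\subseteq J_a$. Finally, $x_a$ is a nonzerodivisor on $A/J_a$.
\end{proof}

\begin{Corollary}\label{cor:support}
If $A$ is a domain and $S,S'$ are disjoint sets of atoms, then $V_SV_{S'}\subseteq V_{S\cup S'}$.
\end{Corollary}

\begin{proof}
For $s\in P_S$ and $t\in P_{S'}$ we have $x_sx_t=x_\zero\ell$ with $\ell\in A_1$. Apply Lemma~\ref{lem:square} to each atom outside $S\cup S'$.
\end{proof}

\begin{Proposition}\label{prop:basis}
Let $A$ be a domain and $a$ an atom.
\begin{itemize}
\item[$(i)$] For each $d$, the standard monomials of degree $d$ in the $f_s$ with $s\ge a$ are linearly independent over $\K(f_a)$.
\item[$(ii)$] If $a\in S$, then the $f_s$ with $s\in P_S$ and $s\ge a$ are a basis of $\K(f_a)V_S$ over $\K(f_a)$.
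\end{itemize}
\end{Proposition}

\begin{proof}
$(i)$ After clearing denominators, a nontrivial relation reads $\sum_{j=0}^Nx_a^jx_\zero^{N-j}G_j=0$. Here the $G_j$ are $\K$-linear combinations of standard monomials of degree $d$ on $P_{\ge a}$, and $G_N\ne0$. Modulo $J_a$ this gives $x_a^NG_N=0$, a contradiction.

$(ii)$ Arrange the $f_s$ with $s\in P_S$ in two column vectors: $g$ for $s\not\ge a$ and $h$ for $s\ge a$. By Corollary~\ref{cor:support} we have $f_ag=Mg+Nh$ for matrices $M,N$ over $\K$. As $f_a$ is transcendental, $f_a\,\mathrm{Id}-M$ is invertible over $\K(f_a)$. So the entries of $h$ span $\K(f_a)V_S$. They are independent by $(i)$.
\end{proof}

We can now describe the generic member of the pencil $f_a$.

\begin{Theorem}\label{thm:pencil}
Let $P$ be an atomistic semilattice and $A$ a domain. For every atom $a$, the family $(f_s)_{s\ge a}$ is a straightening system on $P_{\ge a}$ over $\K(f_a)$ with span $\K(f_a)V$.
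\end{Theorem}

\begin{proof}
Proposition~\ref{prop:basis} gives (a) and identifies the span. Let $s,t\ge a$ be incomparable, and put $S=\at(s\wedge t)$. Then $P_S=[\zero,s\wedge t]$, so $f_sf_t\in V_SV$. By Proposition~\ref{prop:basis}$(ii)$, the space $V_S$ lies in the $\K(f_a)$-span of the $f_u$ with $a\le u\le s\wedge t$. This proves (b).
\end{proof}

\begin{Corollary}\label{cor:chain}
Let $A$ be a domain and $P$ a semilattice such that every $P_{\ge p}$ is atomistic. Let $\zero<p_1<\dots<p_k$ be a saturated chain. Then $(f_s)_{s\ge p_k}$ is a straightening system on $P_{\ge p_k}$ over $\K(f_{p_1},\dots,f_{p_k})$. If $p_k$ is maximal, this field contains every $f_s$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{thm:pencil} $k$ times, normalizing after each step. The span of the resulting system contains $V$. If $p_k$ is maximal, it is spanned by $f_{p_k}$.
\end{proof}

\begin{Proposition}\label{prop:dichotomy}
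Let $P$ be atomistic, $A$ a domain, and $a,b$ two atoms that are not interchangeable. Then $\{a,b\}\in P$, and $f_{\{a,b\}}$ is a linear combination of $1$, $f_a$, $f_b$ and $f_af_b$.
\end{Proposition}

\begin{proof}
We have $f_af_b\in V_{\{a,b\}}$ by Corollary~\ref{cor:support}. If the conclusion fails, $f_af_b$ therefore lies in the span of $1,f_a,f_b$. Then $(f_a-\alpha)(f_b-\beta)=\gamma$ with $\alpha,\beta,\gamma\in\K$. Neither factor is zero, so $\gamma\ne0$ and $\K(f_a)=\K(f_b)$.

Let $T$ be a set of atoms other than $a,b$, and $S=T\cup\{a,b\}$. Proposition~\ref{prop:basis}$(ii)$ gives two bases of $\K(f_a)V_S$, one for $a$ and one for $b$. Discarding their common elements we obtain
\[
\#\{T'\subseteq T\colon T'\cup\{a\}\in P\}=\#\{T'\subseteq T\colon T'\cup\{b\}\in P\}.
\]
By induction on $|T|$ it follows that $T\cup\{a\}\in P$ if and only if $T\cup\{b\}\in P$. So $a$ and $b$ are interchangeable, a contradiction.
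\end{proof}

\subsection{A multi-parameter family}

For an atom $a$ put $r_a(s):=1$ if $s\ge a$ and $r_a(s):=0$ otherwise, and extend $r_a$ additively to monomials. We consider semilattices with the following property:
\begin{equation}\label{eq:cover}
\text{if $a\not\le u$ is an atom and $u\vee a$ exists, then $u\vee a$ covers $u$.}
\end{equation}
Every semilattice of rank two satisfies~\eqref{eq:cover}.

\begin{Theorem}\label{thm:cone}
Let $P$ be a semilattice satisfying~\eqref{eq:cover}. If $x_ux_v$ occurs in the straightening of $x_sx_t$, then $r_a(u)+r_a(v)\le r_a(s)+r_a(t)$ for every atom $a$. In particular, if $A$ is a domain, then every $P_S$ is integral.
\end{Theorem}

\begin{proof}
Since $u\le s,t$, the inequality is clear unless $s,t\not\ge a$. In that case no $u$ that occurs is above $a$, and we can write
\[
x_sx_t=\sum_ux_u\ell_u+h,
\]
where $h\in J_a^2$ and $\ell_u$ is a combination of the $x_v$ with $v\ge u,a$. We must show that all $\ell_u$ vanish. Otherwise choose $u$ maximal with $\ell_u\ne0$. Then $u\vee a$ exists and is an atom of $P_{\ge u}$. In the ASL $A/J_u$ the image of $J_a$ is the ideal $J_{u\vee a}$, and the relation shows that $x_u\ell_u\in J_{u\vee a}^2$. Lemma~\ref{lem:square} applied to $A/J_u$ gives $\ell_u\in J_{u\vee a}$. Hence $\ell_u=0$, a contradiction.

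It follows that for $s,t\in P_S$ only elements $u,v\in P_S$ occur. So $(f_s)_{s\in P_S}$ is a straightening system.
\end{proof}

Up to sign, the theorem places all $r_a$ in one closed Gr\"obner cone. We can therefore homogenize with respect to all of them at once and keep the standard monomials as a basis, as in~\cite[Section~3]{BMN}. Explicitly, let $A$ be a domain. For a vector $\mathbf n=(n_a)$ of non-negative integers, let $B_{\mathbf n}$ be the span of the standard monomials in the $f_s$, $s\ne\zero$, whose $r_a$-weight is at most $n_a$ for every $a$. Then
\begin{equation}\label{eq:filtration}
B_{\mathbf n}B_{\mathbf n'}\subseteq B_{\mathbf n+\mathbf n'}.
\end{equation}
So the Rees algebra $\bigoplus_{\mathbf n}B_{\mathbf n}\mathbf t^{\mathbf n}$ is a domain whose Hilbert function depends only on $P$. We apply Okounkov's convexity argument~\cite{Ok} to it.

\begin{Proposition}\label{prop:concave}
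Let $P$ be an integral semilattice of rank two. For a maximal element $e$ put $\mu_e:=\min_{a\in\at(e)}n_a$, and let
\[
q(\mathbf n):=\sum_e\sum_{a\in\at(e)}\big(2n_a\mu_e-\mu_e^2\big).
\]
Then $\sqrt q$ is concave on the positive orthant.
\end{Proposition}

\begin{proof}
Let $\mathbf n$ have positive integer entries. For $a\in\at(e)$, the monomial $f_a^if_e^j$ lies in $B_{k\mathbf n}$ if and only if $i+j\le kn_a$ and $j\le k\mu_e$. Hence $\dim B_{k\mathbf n}=\frac12q(\mathbf n)k^2+O(k)$.

Next we construct a valuation. Fix a maximal element $e$ and $a\in\at(e)$. Let $\mathcal O$ be the local ring of $\Proj(A)$ at the rational point defined by $J_e$. For every maximal $t\neq e$ above $a$ we have $x_tx_e\in\langle x_a\rangle+J_a$. So the maximal ideal of $\mathcal O/J_a\mathcal O$ is generated by the nonzerodivisor $x_a/x_e$, and this quotient is a discrete valuation ring. In particular, $J_a\mathcal O$ is prime. Since $x_aJ_a\subseteq\langle x_\zero\rangle$, the localization of $\mathcal O$ at this prime is a discrete valuation ring as well. The composite valuation $\nu$ on the function field of $\Proj(A)$ has value group $\mathbb Z^2$ and residue field $\K$. Thus $\nu$ takes exactly $\dim B_{k\mathbf n}$ values on $B_{k\mathbf n}\setminus\{0\}$.

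By~\eqref{eq:filtration}, the pairs $(k,\nu(f))$ with $0\ne f\in B_{k\mathbf n}$ form a semigroup. It generates $\mathbb Z^3$, since $B_{\mathbf n}$ contains every $f_s$. Its $k$-th level has $O(k^2)$ elements. By~\cite[Corollary~1.16 and Theorem~1.18]{KK}, the closure $\Delta(\mathbf n)$ of the set of all $\nu(f)/k$ is then a convex body of area $\lim_k k^{-2}\dim B_{k\mathbf n}=\frac12q(\mathbf n)$. Moreover, $\Delta(\mathbf n)+\Delta(\mathbf n')\subseteq\Delta(\mathbf n+\mathbf n')$ by~\eqref{eq:filtration}. The Brunn--Minkowski inequality shows that $\sqrt q$ is superadditive on positive integer vectors. As it is continuous and homogeneous of degree one, it is concave.
\end{proof}

\section{Integral lattices}\label{sec:lattices}

We now apply the results of Section~\ref{sec:families} to lattices. The greatest element of a lattice is denoted by $\one$.

\subsection{Lattices of rank three}\label{sec:rank3}

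\begin{Definition}\label{def:Lmc}
Let $m_1,\dots,m_k\ge1$ and $c_1,\dots,c_k\ge0$ be integers. Assume that $c_i=0$ if $m_i=2$, that $c_i\le1$ if $m_i\ge3$, and that $c_1\ge1$ if $k=1$. The atoms of the rank three lattice $L(\mathbf m;\mathbf c)$ are partitioned into \emph{blocks} $C_1,\dots,C_k$ with $|C_i|=m_i$. Its coatoms are:
\begin{itemize}
\item one \emph{edge} $e$ with $\at(e)=\{a,b\}$ for each pair $a,b$ of atoms in different blocks;
\item $c_i$ \emph{caps} $e$ with $\at(e)=C_i$, for each $i$.
\end{itemize}
We put $\rho_i:=c_i/m_i$ and number the blocks so that $\rho_1\ge\dots\ge\rho_k$.
\end{Definition}

\begin{Theorem}\label{thm:rank3}
For a lattice $L$ of rank three the following are equivalent:
\begin{itemize}
\item[$(i)$] $L$ is integral over some field.
\item[$(ii)$] $L\cong L(\mathbf m;\mathbf c)$, and the matrix with diagonal entries $\rho_1,\dots,\rho_k$ and off-diagonal entries $1$ has exactly one positive eigenvalue.
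\item[$(iii)$] $L\cong L(\mathbf m;\mathbf c)$, and one of the following holds:
\begin{itemize}
\item[{\rm(I)}] $\rho_1\le1$;
\item[{\rm(II)}] $\rho_1>1$, and either $k=1$, or $k=2$ and $\rho_1\rho_2\le1$;
\item[{\rm(III)}] $k=3$ and $(\rho_1,\rho_2,\rho_3)=(2,0,0)$.
\end{itemize}
\item[$(iv)$] $L$ is integral over every infinite field.
\end{itemize}
\end{Theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. By Lemma~\ref{lem:top} and Theorem~\ref{thm:KS}, the semilattice $P=L\setminus\{\one\}$ is integral and pure of rank two. Call two distinct atoms \emph{adjacent} if they are the only atoms below some coatom. Let $e$ be a coatom, $b\not\le e$ an atom and $S=\at(e)\cup\{b\}$. By Theorems~\ref{thm:cone} and~\ref{thm:KS}, $P_S$ is pure and strongly connected. So some coatom in $P_S$ lies above $b$ and above an atom of $e$. It cannot lie above two atoms of $e$, since their join is $e$. Hence $b$ is adjacent to an atom of $e$.

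Applied to the coatoms with two atoms, this shows that non-adjacency is an equivalence relation. Let $C_1,\dots,C_k$ be its classes. The atoms of any other coatom $e$ are pairwise non-adjacent, and every remaining atom is adjacent to one of them. So $\at(e)$ is a class. As two atoms lie below at most one coatom, $L\cong L(\mathbf m;\mathbf c)$.

In Proposition~\ref{prop:concave} put $n_a=\tau_i/m_i$ for $a\in C_i$. An edge contributes $2n_an_b$ to $q$, and a cap of $C_i$ contributes $\tau_i^2/m_i$. We obtain the quadratic form
\[
Q(\tau)=\sum_i\rho_i\tau_i^2+2\sum_{i<j}\tau_i\tau_j.
\]
It is positive on the positive orthant, where $\sqrt Q$ is concave. Differentiating twice at a point $\tau$ of the orthant gives $Q(\tau)Q(\xi)\le Q(\tau,\xi)^2$ for all $\xi$. Hence $Q$ is negative semidefinite on the $Q$-orthogonal complement of $\tau$, and $(ii)$ follows.

$(ii)\Rightarrow(iii)$. Let $\rho_1>1$. Then $m_1=1$ and $\rho_1\ge2$. Every principal submatrix containing the first row has exactly one positive eigenvalue. Those of size two give $\rho_1\rho_j\le1$ for $j\geq 2$, which settles $k\le2$. If $k\ge3$, the leading one of size three has non-negative determinant, so
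\[
0\le\rho_1\rho_2\rho_3+2-\rho_1-\rho_2-\rho_3\le2-\rho_1-\rho_2.
\]
Hence $\rho_1=2$ and $\rho_2=\dots=\rho_k=0$. If $k\ge4$, then $Q(x,y,y,y,0,\dots,0)=2x^2+6xy+6y^2$ is positive definite, which contradicts $(ii)$.

The implication $(iii)\Rightarrow(iv)$ is proved in Appendix~\ref{sec:data}, and $(iv)\Rightarrow(i)$ is trivial.
\end{proof}

\subsection{Matroids and lattices of rank four}\label{sec:rank4}

For a matroid $N$ let $P(N)$ be the semilattice of its independent sets, and $L(N):=P(N)\cup\{\one\}$. The next construction uses the partial fraction relations of a hyperplane arrangement, compare~\cite{AB,PS}.

\begin{Proposition}\label{prop:representable}
If $N$ is representable over an infinite field $\K$, then $L(N)$ is integral over $\K$.
\end{Proposition}

\begin{proof}
We may delete the loops. Represent $N$ by linear forms $y_a$. Choose $\theta_a\in\K$ such that $\sum\alpha_a\theta_a\ne0$ for the relation $\sum\alpha_ay_a=0$ of each circuit. Put $l_a:=y_a-\theta_a$, and $f_F:=\prod_{a\in F}l_a^{-1}$ for every subset $F$ of the ground set.

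If $F$ contains a circuit $C$, then $1$ is a linear combination of the $l_a$ with $a\in C$. So $f_F$ is a combination of the $f_{F\setminus\{a\}}$. By induction every $f_F$ lies in the span $V$ of those with $F$ independent. Now (b) follows from $f_Ff_G=f_{F\cap G}f_{F\cup G}$.

A set of the hyperplanes $l_a=0$ has a common point if and only if it is independent. The arrangement induced on $l_a=0$ has the same property for the contraction $N/a$. So (a) follows by induction on the rank from Lemma~\ref{lem:poles}, with $v_a$ the order of vanishing along $l_a=0$. We conclude by Lemma~\ref{lem:top}.
\end{proof}

For a simple matroid $M$ of rank three, let $M^+$ be obtained by placing one new point freely on every line of $M$.

\begin{Theorem}\label{thm:matroid}
Let $\K$ be infinite. The lattice $L(M^+)$ is integral over $\K$ if and only if $M$ is representable over $\K$.
\end{Theorem}

\begin{proof}
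If $M$ is representable over $\K$, then so is $M^+$, and Proposition~\ref{prop:representable} applies.

Conversely, let $L(M^+)$ be integral over $\K$. By Lemma~\ref{lem:top} there is a normalized straightening system on $P=P(M^+)$ over a field of rational functions $\K'=\K(\tau)$. Let $K$ be the field generated over $\K'$ by all $f_s$. Every $P_{\ge p}$ is atomistic, so Corollary~\ref{cor:chain} applies. We abbreviate $\{a,b\}$ to $ab$, and so on.

Let $abd$ be a basis of $M$, and let $c$ be the new point on the line through $a$ and $d$. Then $acd\notin P$ and $bcd\in P$. So $a$ and $b$ are not interchangeable in $P$, and the atoms $ad$ and $bd$ are not interchangeable in $P_{\ge d}$. Any two points $a,b$ of $M$ lie in a basis, so Proposition~\ref{prop:dichotomy} gives
\begin{equation}\label{eq:edge}
f_{ab}\in\K'+\K'f_a+\K'f_b+\K'f_af_b\qquad\text{for all } a\neq b \text{ in } M.
\end{equation}
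Applied to the system $(f_s/f_d)_{s\ge d}$ over $\K'(f_d)$, the same proposition gives $f_{abd}\in\K'(f_d,f_{ad},f_{bd})$. By Corollary~\ref{cor:chain},
\[
K=\K'(f_d,f_{ad},f_{abd})=\K'(f_a,f_b,f_d),
\]
and this field has transcendence degree three over $\K'$. Hence the differentials $\mathrm df_a,\mathrm df_b,\mathrm df_d$ are a basis of $\Omega_{K/\K'}$.

Now let $a,b,b'$ be three collinear points of $M$. By Corollary~\ref{cor:support} and~\eqref{eq:edge}, the product $f_af_bf_{b'}$ is a combination of squarefree monomials of degree at most two in $f_a,f_b,f_{b'}$. This relation is linear in $f_{b'}$. The coefficient of $f_{b'}$ is nonzero, since $f_a$ and $f_b$ are algebraically independent. So $f_{b'}\in\K'(f_a,f_b)$, and $\mathrm df_a,\mathrm df_b,\mathrm df_{b'}$ are linearly dependent.

Thus $a\mapsto\mathrm df_a$ represents $M$ over $K$; this use of differentials goes back to Ingleton~\cite{Ing}. The field $K$ is purely transcendental over the infinite field $\K$. So a general specialization of the representing matrix represents $M$ over $\K$.
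\end{proof}

We combine this with Lafforgue's form of Mn\"ev's universality theorem.

\begin{Theorem}[{\cite{Mnev}, \cite[Th\'eor\`eme~1.14]{Laf}}]\label{thm:mnev}
Let $X$ be an affine scheme of finite type over $\mathbb Z$. There are a matroid $M$ of rank three and an open subscheme $U\subseteq X\times\mathbb A^N$, surjecting onto $X$, such that $U$ is isomorphic to the scheme of realizations of $M$ in $\mathbb P^2$ modulo $\mathrm{PGL}_3$.
\end{Theorem}

\begin{Corollary}\label{cor:universal}
For every affine scheme $X$ of finite type over $\mathbb Z$ there is a shellable atomistic lattice of rank four which is integral over an infinite field $\K$ if and only if $X(\K)\ne\emptyset$.
\end{Corollary}

\begin{proof}
Take $M$ and $U$ from Theorem~\ref{thm:mnev}. The fiber of $U$ over a point of $X(\K)$ is a nonempty open subset of $\mathbb A^N_\K$, so it has a $\K$-point. Hence $M$ is representable over $\K$ if and only if $X(\K)\neq\emptyset$. Replace $M$ by its simplification and apply Theorem~\ref{thm:matroid}. The lattice $L(M^+)$ is atomistic of rank four. It is shellable because matroid complexes and their barycentric subdivisions are.
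\end{proof}

\subsection{Face lattices of polytopes}\label{sec:polytopes}

We say that a lattice $L$ of positive rank is an \emph{abstract polytope} if it is pure, every interval of rank two has exactly four elements, and every interval of larger rank has connected proper part. Examples are the face lattices of convex polytopes and, more generally, the \emph{Gorenstein$^*$ lattices}, whose proper parts are homology spheres.

Intervals of positive rank in an abstract polytope are abstract polytopes. They are atomistic, since a join-irreducible element other than an atom would be the top of an interval with three elements. We call the atoms \emph{vertices}, and regard the elements of $L$ as sets of vertices, called \emph{faces}. Coatoms are \emph{facets}, and their complements are \emph{cofacets}. By duality every face is an intersection of facets, so the cofacets determine $L$. Any two facets are linked by a sequence of facets in which consecutive ones cover a common face, see~\cite[Section~2A]{MS}. Two distinct vertices are \emph{adjacent} if they form a face.

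The \emph{join} of $L_1$ and $L_2$ is $L_1*L_2:=L_1\times L_2$. If both have rank at least two, their \emph{free sum} $L_1\oplus L_2$ is $(L_1\setminus\{\one\})\times(L_2\setminus\{\one\})$ with a greatest element added. For face lattices these are the usual join and free sum of polytopes. A \emph{point} is the lattice of rank one.

\begin{Definition}
A lattice is \emph{elementary} if it is built from points by joins and free sums.
\end{Definition}

Such a construction is recorded by a binary tree whose leaves are the vertices. For a node $j$ let $L_j$ be the lattice built at $j$, and $W_j$ its set of vertices. A \emph{summand} is a child of a $\oplus$-node. The following two descriptions are immediate by induction on the tree.
\begin{itemize}
\item[(E1)] A set $F$ is a face if and only if $W_j\subseteq F$ implies $W_u\subseteq F$ for every summand $j$ with parent $u$.
\item[(E2)] The cofacets of a join are the cofacets of its two factors. The cofacets of a free sum are the unions of one cofacet of each summand.
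\end{itemize}
We need two consequences. By (E1), a minimal non-face is the vertex set of a summand that is a join of points. By (E2), a cofacet meets it in at most one vertex. Thus:
\begin{itemize}
\item[(E3)] A facet omits at most one element of each minimal non-face.
\end{itemize}
The second consequence follows directly from (E1).
\begin{itemize}
\item[(E4)] Let $T_1\neq W_j$ be a face of $L_j$, and let $T_2$ be disjoint from $W_j$. Then $T_1\cup T_2$ is a face if and only if $T_2$ is a face.
\end{itemize}

\begin{Theorem}\label{thm:polytopes}
For a lattice $L$ that is an abstract polytope the following are equivalent:
\begin{itemize}
\item[$(i)$] $L$ is integral over some field.
\item[$(ii)$] In every interval $L_{\ge p}$, any two non-adjacent atoms are interchangeable.
\item[$(iii)$] $L$ is elementary.
\item[$(iv)$] $L$ is integral over every field.
\end{itemize}
\end{Theorem}

Before the proof we establish a lemma.

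\begin{Lemma}\label{lem:twins}
Let $L$ be an abstract polytope.
\begin{itemize}
\item[$(1)$] If $a\ne a'$ are interchangeable, then every facet contains $a$ or $a'$.
\item[$(2)$] If any two non-adjacent vertices are interchangeable, then every vertex is non-adjacent to at most one other vertex.
\end{itemize}
\end{Lemma}

\begin{proof}
$(1)$ Let $\tau$ be the transposition of $a$ and $a'$. We use induction on the rank, the case of rank two being trivial. Suppose that some facet omits both vertices. Then there are facets $F,F'$ covering a common face $R$, such that $F$ omits both and $F'$ does not. Since $\tau$ fixes $R$ and $F$, it fixes the only other facet $F'$ above $R$. So $F'$ contains $a$ and $a'$, and they are interchangeable in $[\zero,F']$. But $R$ is a facet of $F'$ that omits both, contrary to the induction hypothesis.

$(2)$ Suppose that $a$ is adjacent to neither of two vertices $a',a''$. Then the three vertices are pairwise interchangeable. Let $F$ be a facet omitting $a'$. By $(1)$ it contains $a$ and $a''$. With $\tau$ as above, $R:=F\cap\tau(F)=F\setminus\{a\}$ is a face containing $a''$. The interval $[a'',F]$ is atomistic, so one of its atoms is not below $R$ and hence contains $a$. This face has rank two, so it equals $\{a,a''\}$, a contradiction.
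\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}]
$(i)\Rightarrow(ii)$. Every $L_{\ge p}$ is integral by Corollary~\ref{cor:chain}. Now apply Proposition~\ref{prop:dichotomy}.

$(ii)\Rightarrow(iii)$. We use induction on the rank, so $L_{\ge v}$ is elementary for every vertex $v\neq \one$. If every set of vertices is a face, then $L$ is a join of points. Otherwise let $C$ be a non-face of least cardinality. Choose distinct $a,a'\in C$, and let $\tau$ be their transposition.

\medskip\noindent\emph{Case 1:} $|C|\ge3$. If $|G|\le|C|-2$, the atoms of $L_{\ge G}$ are the sets $G\cup\{v\}$ with $v\notin G$. We identify a face $F$ of $L_{\ge G}$ with $F\setminus G$.

We claim that a facet $F$ of $L$ omits at most one element of $C$. If there is a vertex $v\in F\cap C$, then $C\setminus\{v\}$ is a minimal non-face of $L_{\ge v}$, and (E3) proves the claim. Suppose instead that $F\cap C=\emptyset$, and let $v\in F$. By (E3), no minimal non-face of $L_{\ge v}$ lies in $C$. So $T\cup\{v\}$ is a face of $L$ for all $T\subseteq C$. Then the interval from $C\setminus\{a\}$ to $C\cup\{v\}$ has rank two. Its fourth element must be $C$, a contradiction.

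By $(ii)$ for $G=C\setminus\{a,a'\}$, the transposition $\tau$ permutes the facets containing $G$. By the claim, all other facets contain $a$ and $a'$, so they are fixed. The cofacets of $L$ that avoid $a$ are the cofacets of $L_{\ge a}$. No cofacet contains both $a$ and $a'$, so the remaining cofacets are the images under $\tau$ of those containing $a'$. By (E2), $L$ arises from a tree for $L_{\ge a}$ by replacing the leaf $a'$ with $a*a'$.

\medskip\noindent\emph{Case 2:} $C=\{a,a'\}$. Here $\tau$ is an automorphism of $L$. Let $W$ be the set of vertices outside $C$. By Lemma~\ref{lem:twins}$(2)$ they are all adjacent to $a$. So we may regard $Q:=L_{\ge a}$ as a lattice on the vertex set $W$, identifying $F$ with $F\setminus C$. Let $E$ be the face of $Q$ corresponding to $a\vee a'$. It has at least two vertices. Every facet of $L$ contains $a$ or $a'$ by Lemma~\ref{lem:twins}$(1)$. Applying $\tau$ and taking intersections, we see that the faces of $L$ are
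\begin{equation}\label{eq:faces}
T,\ T\cup\{a\},\ T\cup\{a'\}\quad\text{for } E\not\subseteq T\in Q,\qquad\qquad T\cup C\quad\text{for } E\subseteq T\in Q.
\end{equation}
Fix a tree for $Q$.

\medskip\noindent\emph{Claim:} If $j$ is a summand with parent $u$ and $E$ meets $W_j$, then $E\subseteq W_j$ or $W_u\subseteq E$.

\medskip
Suppose not, and let $j'$ be the other child of $u$. By (E1), $E$ contains neither $W_j$ nor $W_{j'}$. So $E_1:=E\cap W_j$ is a nonempty proper face of $L_j$, and $E_2:=E\setminus W_j$ is a nonempty face of $Q$ by (E4). Choose a facet $R$ of $L_j$ containing $E_1$, and a facet $T_1$ of $R$ not containing $E_1$. Let $R'$ be the other facet of $L_j$ above $T_1$. Choose a facet $T_2$ of $E_2$, which omits a vertex of $E\cap W_{j'}$ if that set is nonempty. Then $T_2\cap W_{j'}$ is empty or strictly smaller than $E\cap W_{j'}$. In both cases it is strictly contained in a proper face $R''$ of $L_{j'}$.

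By (E4) and~\eqref{eq:faces}, the sets
\[
b:=R\cup T_2,\qquad b':=R'\cup T_2,\qquad b'':=T_1\cup E_2
\]
are three faces of $L$ that cover the face $T:=T_1\cup T_2$. The join $b\vee b''$ contains $E$, and hence $C$. So $b\cup\{a\}$ lies strictly between $b$ and $b\vee b''$. The join $b\vee b'$ contains $W_j$, and hence $W_u$. If it contains $E$, then $b\cup\{a\}$ lies strictly between $b$ and $b\vee b'$. Otherwise $b\cup R''$ is a face of $L$ strictly between them. So in $L_{\ge T}$ the atom $b$ is adjacent to neither $b'$ nor $b''$. This contradicts Lemma~\ref{lem:twins}$(2)$ and proves the claim.

\medskip
Let $w$ be the lowest node with $E\subseteq W_w$. If $w$ is a $\oplus$-node, the claim gives $E=W_w$. Otherwise write $L_w$ as a join of points and free sums. By the claim, $E$ is the union of the vertex sets of some of these factors. After regrouping the join, we may again assume that $E=W_w$ for a node $w$. By~\eqref{eq:faces}, a cofacet $D$ of $Q$ yields the cofacet $D$ of $L$ if $D\cap E=\emptyset$, and the cofacets $D\cup\{a\}$ and $D\cup\{a'\}$ otherwise. By (E2), $L$ arises from the tree for $Q$ by replacing $L_w$ with $L_w\oplus(a*a')$.

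\medskip
$(iii)\Rightarrow(iv)$. By a \emph{toric model} of a poset we mean vectors $\alpha_s$ in a free abelian group $\Lambda$, with $\alpha_\zero=0$ and the following properties. Distinct multichains of the same length have distinct sums, and for all $s,t$ we have $\alpha_s+\alpha_t=\alpha_u+\alpha_v$ for some $u\le s,t$ and some $v$. The corresponding Laurent monomials are a straightening system over any field. We show that an elementary lattice has a toric model in which $\alpha_\one$ is primitive.

For a point take $0,1\in\mathbb Z$. The product of two toric models is a toric model of the product poset, which settles joins. If $\alpha_\one$ is primitive, then $\Lambda/\mathbb Z\alpha_\one$ is free, and the images of the $\alpha_s$ are a toric model of $L\setminus\{\one\}$. Indeed, if the sums of two multichains differ by a multiple of $\alpha_\one$, then appending copies of $\one$ to one and of $\zero$ to the other makes the sums equal, so the multichains coincide. In the second property, $v=\one$ can be replaced by $v=\zero$. For a free sum, take the product of two such models and let $\alpha_\one$ be a new basis vector.

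The implication $(iv)\Rightarrow(i)$ is trivial.
\end{proof}

\begin{Example}
By induction, an elementary polytope of dimension $d\ge1$ has at most $2d$ vertices. So there are finitely many in each dimension. The integral polygons are the triangle and the square. The integral $3$-polytopes are the tetrahedron, the square pyramid, the triangular bipyramid and the octahedron.
\end{Example}

\subsection{Modular lattices and intervals}\label{sec:modular}

Let $L_0$ be the lattice on seven elements with $p<a,b,c<e<\one$ and $c<g<\one$. Let $L_1$ be obtained from it by adding three elements $\zero<y,z<p$. Both lattices are modular.

\begin{Proposition}\label{prop:interval}
The lattice $L_0$ is not integral, and no smaller modular lattice has this property. The lattice $L_1$, which contains $L_0$ as an upper interval, is integral over every field.
\end{Proposition}

\begin{proof}
The lattice $L_0$ has rank three and is not of the form $L(\mathbf m;\mathbf c)$. The non-distributive modular lattices with at most six elements are $L(3;1)$, $L(1;3)$, and $L(m;1)\setminus\{\one\}$ for $m=3,4$. So the first sentence follows from Theorem~\ref{thm:rank3}, Lemma~\ref{lem:top} and~\cite{Hibi}.

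By Lemma~\ref{lem:top} it remains to find a straightening system on $L_1\setminus\{p,\one\}$. In $\K(\lambda,\mu,\sigma)$ put
\begin{gather*}
f_\zero=\lambda\mu,\qquad f_y=\lambda,\qquad f_z=\mu,\qquad f_c=\sigma,\qquad f_e=1,\\
f_a=\frac{\lambda\mu}{\sigma},\qquad f_b=\frac{\lambda\mu(1-\lambda)}{\sigma-\lambda},\qquad f_g=\frac{\sigma(\sigma-\lambda)}{1-\sigma}.
\end{gather*}
Condition (b) follows from the identities
\begin{gather*}
f_yf_z=f_af_c=f_\zero f_e,\qquad f_af_b=f_z(f_b-f_a)+f_\zero f_a,\qquad f_bf_c=f_yf_b+f_\zero(f_e-f_y),\\
f_af_g=f_\zero(f_g+f_c-f_y),\qquad f_bf_g=f_\zero(f_g+f_c),\qquad f_ef_g=f_c(f_g+f_c-f_y).
\end{gather*}
A standard monomial of degree $d$ is a standard monomial $m$ in $f_\zero,f_y,f_z$ times one of
\[
f_e^k,\qquad f_a^jf_e^k,\qquad f_b^jf_e^k,\qquad f_c^jf_e^k,\qquad f_c^kf_g^j\qquad(j\ge1).
\]
Here $k$ is determined by $d$, $m$ and $j$, and distinct $m$ are distinct monomials in $\lambda,\mu$. In a linear relation, the pole of highest order at $\sigma=1$ shows that no monomial of the last kind occurs. The poles at $\sigma=0,\lambda,\infty$ then exclude the middle three kinds. Those of the first kind are independent. This proves (a).
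\end{proof}

In particular, the atomistic hypothesis in Theorem~\ref{thm:pencil} cannot be dropped.

\appendix
\section{Straightening systems in rank three}\label{sec:data}

We prove the implication $(iii)\Rightarrow(iv)$ of Theorem~\ref{thm:rank3}. Let $\K$ be infinite. By Lemma~\ref{lem:top} it suffices to give a normalized straightening system on $L(\mathbf m;\mathbf c)\setminus\{\one\}$.

In every case we assign $f_af_b$ to the edge above $a$ and $b$. If $t$ is another coatom above $a$, then $b\not\le t$, and the product of the edge with $t$ is $f_a(f_bf_t)$. So condition (b) reduces to two statements:
\begin{itemize}
\item[(b1)] $f_sf_t\in V$ whenever $\at(s)\cap\at(t)=\emptyset$;
\item[(b2)] $f_sf_t\in f_aV$ for distinct caps $s,t$ of a block $\{a\}$.
\end{itemize}
Condition (a) is checked with Lemma~\ref{lem:poles} and the remark following it.

\medskip\noindent{\bf Case (I).}
Every block has at most one cap, so (b2) is vacuous. Choose pairwise independent linear forms $y_1,\dots,y_k$ on $\K^2$, and for each $i$ a linear form $z_i$ independent of $y_i$. For $a\in C_i$ put $l_a:=y_i-\theta_a$, where the $\theta_a\in\K$ are such that the lines $l_a=0$ are distinct and no three of them have a common point. Put $f_a:=1/l_a$ and $g_i:=\sum_{a\in C_i}f_a$. To the cap of $C_i$, if there is one, assign $z_ig_i$.

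As in the proof of Proposition~\ref{prop:representable}, every squarefree monomial in the $f_a$ lies in $V$. This gives (b1) if neither $s$ nor $t$ is a cap. For $a\in C_i$ and $b\notin C_i$, the form $z_i$ is a combination of $l_a,l_b,1$. So $z_if_af_b$ is a combination of $f_b,f_a,f_af_b$. This gives (b1) if exactly one of $s,t$ is a cap.

Now let $C_i$ and $C_j$ both have caps, and write $z_iz_j=\alpha y_i^2+\beta y_iy_j+\gamma y_j^2$. For $a\in C_i$ and $b\in C_j$, the polynomial $z_iz_j-\alpha l_a^2-\gamma l_b^2$ is a combination of $l_al_b,l_a,l_b,1$. Hence
\[
z_ig_i\cdot z_jg_j\equiv\alpha\Big(\sum_{a\in C_i}l_a\Big)g_j+\gamma\Big(\sum_{b\in C_j}l_b\Big)g_i\pmod V.
\]
The functions $g_j$, $z_jg_j$ and $y_jg_j=m_j+\sum_{b\in C_j}\theta_bf_b$ lie in $V$. So the product of $g_j$ with any affine function lies in $V$, and likewise for $g_i$. This completes (b1).

Let $v_a$ be the order along $l_a=0$. On this line the residues $f_b$ of the edges have their poles at distinct finite points, and the residue $z_i$ of the cap has its pole at infinity. This proves (a).

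\medskip\noindent{\bf Case (II).}
Here $C_1=\{o\}$ has $n=c_1$ caps. Put $C_2=\emptyset$ if $k=1$. If $C_2$ has a cap, then $m_2\ge n$. Choose distinct elements $\delta_1,\dots,\delta_n$ and $\theta_b$, $b\in C_2$, of $\K$. In $\K(y,w)$ put
\[
f_o:=w,\qquad f_b:=\frac1{y-\theta_b},\qquad g:=\frac{\prod_{j}(y-\delta_j)}{\prod_{b}(y-\theta_b)}.
\]
Assign $w/(y-\delta_j)$ to the $j$-th cap of $C_1$, and $g/w$ to the cap of $C_2$, if there is one.

For products not involving the cap of $C_2$, (b1) and (b2) follow by partial fractions in $y$. The other products in (b1) are $g$ and $g/(y-\delta_j)$. Since $m_2\ge n$, these lie in the span of $1$ and the $f_b$.

Let $v_o$ be the order at $w=\infty$. Its residues $1/(y-\delta_j)$ and $1/(y-\theta_b)$ have distinct poles. Let $v_b$ be the order along $y=\theta_b$. Its residues are $w$ and, if $C_2$ has a cap, a nonzero multiple of $1/w$. This proves (a).

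\medskip\noindent{\bf Case (III).}
Here $C_1=\{o\}$ has two caps, and there are no others. Choose distinct nonzero $\theta_a\in\K$ for $a\in C_2\cup C_3$. On $\mathbb P^1\times\mathbb P^1$ with coordinates $y,z$ put
\[
f_o:=\frac y{y-z},\qquad f_b:=\frac1{y-\theta_b}\quad(b\in C_2),\qquad f_{b'}:=\frac1{z-\theta_{b'}}\quad(b'\in C_3).
\]
Assign $1/(y-z)$ and $yz/(y-z)$ to the two caps. Their product is $f_o(f_o-1)$, which gives (b2).

Let $D_a$ be the polar divisor of $f_a$, and $v_a$ the order along it. On the diagonal $D_o$ the residues have their poles at $0$, $\infty$ and the $\theta_a$. On $D_b$ with $b\in C_2$ they have them at $\theta_b$ and at the $\theta_{b'}$ with $b'\in C_3$, and symmetrically for $C_3$. This proves (a).

Each $f_s$ has polar divisor at most $\sum_{a\in\at(s)}D_a$. So $V$ lies in the space of functions with polar divisor at most $\sum_aD_a$, and so do the products in (b1). That space has dimension $(m_2+2)(m_3+2)$, which is the number of elements of $L\setminus\{\one\}$. By (a) it equals $V$, and (b1) follows.

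\end{document}
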